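\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,geometry,hyperref}
\usepackage[shortlabels]{enumitem}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{exa*}{Example}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\IE}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\skal{\langle}{\rangle}
\numberwithin{equation}{section}

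\title[Two-sided higher order concentration]{Two-Sided Higher Order Concentration for Weakly Dependent Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that every function of an Ising model in the Dobrushin regime lies, in the convex order, between two dilations of one explicit polynomial in independent random variables. The dilation factors do not depend on the number of sites, the degree of the function or the external field. This gives two-sided moment bounds for vector-valued polynomials of any degree. For ferromagnets on $\IZ^\ell$ the comparison holds exactly above the critical temperature. The upper bound follows from a general theorem on measures with a zero-free generating function, which also covers random permutations and slices of the hypercube. Under a logarithmic Sobolev inequality alone the comparison may fail. In that setting we improve the exponent in the $d$-th order concentration inequality of G\"otze, Sambale and Sinulis by a factor of order $d^2$, which is optimal.
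\end{abstract}
\maketitle

\section{Introduction}
Let $X=(X_1,\ldots,X_n)$ be a random vector with law $\mu$ on a product $S=S_1\times\dots\times S_n$ of Polish spaces. Concentration inequalities of \emph{higher order} control the fluctuations of $f(X)$ through the differences of $f$ up to some order $d$. G\"otze, Sambale and Sinulis \cite{GSS19} proved such inequalities for dependent variables satisfying a logarithmic Sobolev inequality, and applied them to polynomials in the Ising model. Their results and the refinements in \cite{AKPS19,GSS21,APS22} are upper bounds, obtained by iterating a first order inequality. Our main aim is to compare $f(X)$ directly, and from both sides, with a function of independent random variables.

The comparison is in the \emph{convex order}. For random variables $Y,Y'$ taking finitely many values in a real vector space, we write $Y\preceq Y'$ if $\IE\Phi(Y)\le\IE\Phi(Y')$ for every convex function $\Phi$. This implies $\norm{Y}_p\le\norm{Y'}_p$ for all $p\in[1,\infty]$ and every norm on that space.

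We also use the difference operators of \cite{GSS19}. Fix a family $\mathcal I$ of subsets of $[n]=\{1,\ldots,n\}$. For $I\in\mathcal I$ let $\overline{x_I}=(x_i)_{i\notin I}$, let $m_{\overline{x_I}}$ be the conditional law of $(X_i)_{i\in I}$ given the other coordinates, and put
\begin{align*}
\fd_If(x)^2&=\frac12\int\big(f(x)-f(\overline{x_I},y)\big)^2\,dm_{\overline{x_I}}(y),\\
\fh_If(x)&=\frac1{\sqrt2}\norm{f(\overline{x_I},y)-f(\overline{x_I},y')}_{L^\infty(m_{\overline{x_I}}\otimes m_{\overline{x_I}})}.
\end{align*}
The tensor $\fh^{(k)}f$ has the entries $\fh_{I_1}(\cdots(\fh_{I_k}f))$. For a $k$-tensor $T$ we write $\abs{T}$ for the Euclidean norm, and $\abs{T}_{\op}\le\abs T$ for the maximum of $\skal{T,v^1\otimes\dots\otimes v^k}$ over unit vectors $v^j$. The measure $\mu$ satisfies $\mathrm{LSI}(\sigma^2)$ if
\[
\Ent_\mu(f^2)\le2\sigma^2\IE_\mu\abs{\fd f}^2\qquad\text{for all }f\in L^\infty(\mu),
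\]
where $\Ent_\mu(g)=\IE_\mu g\log g-\IE_\mu g\log\IE_\mu g$. As usual, this implies the Poincar\'e inequality $\Var_\mu f\le\sigma^2\IE_\mu\abs{\fd f}^2$.

We first describe the results for the Ising model, and then the general theorems.

\subsection{Ising model}
Let $J$ be a real symmetric matrix with zero diagonal and let $h\in\IR^n$. Suppose that $X$ has the law
\[
q_{J,h}(x)\propto\exp\big(\tfrac12\skal{x,Jx}+\skal{h,x}\big),\qquad x\in\{-1,1\}^n,
\]
and write $\norm J_{1\to1}=\max_i\sum_j\abs{J_{ij}}$. A function $f$ from $\{-1,1\}^n$ to a real vector space is identified with its multi-affine extension to $\IR^n$. With $D_I=\prod_{i\in I}\partial/\partial x_i$ and $y^I=\prod_{i\in I}y_i$, we associate to $f$ the polynomial
\[
F(y)=\IE f(X+y)=\sum_{I\subset[n]}\widehat f(I)\,y^I,\qquad\widehat f(I)=\IE D_If(X).
\]
Finally, let $\xi_1,\ldots,\xi_n$ be \emph{independent}, with $\xi_i$ distributed as $X_i-\IE X_i$. If $J=0$, then $f(X)$ and $F(\xi)$ have the same law.

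\begin{thm}\label{thm:dobrushin}
There are absolute constants $\rho,C>0$ with the following property. If $\norm J_{1\to1}\le1-\alpha$ for some $\alpha\in(0,1]$ and $\lambda=C\alpha^{-3/2}$, then for every $h\in\IR^n$ and every function $f$,
\begin{equation}\label{eq:main}
F(\rho\xi)\preceq f(X)\preceq F(\lambda\xi).
\end{equation}
The order $\alpha^{-3/2}$ is optimal as $\alpha\to0$, even for $h=0$.
\end{thm}

For polynomials, \eqref{eq:main} determines all moments up to a factor exponential in the degree. Below, $\eps=(\eps_1,\ldots,\eps_n)$ is a vector of independent uniform signs.

\begin{cor}\label{cor:poly}
Assume that \eqref{eq:main} holds for all functions, with $0<\rho\le1\le\lambda$. Let $f$ have degree at most $d$ and values in a normed space.
\begin{enumerate}[$(i)$]
\item For all $p\in[1,\infty]$,
\[
(\rho/4)^d\norm{F(\xi)-F(0)}_p\le\norm{f(X)-\IE f(X)}_p\le(4\lambda)^d\norm{F(\xi)-F(0)}_p.
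\]
\item For real-valued $f$ and $p\ge2$,
\[
\norm{f(X)-\IE f(X)}_p^2\le\sum_{I\ne\emptyset}(4\lambda^2p)^{\abs I}\widehat f(I)^2.
\]
\item Suppose that $\max_i\abs{\IE X_i}\le1-b$ with $b>0$. Then \eqref{eq:main} and $(i)$ hold with $(\eps,b\rho,2\lambda)$ in place of $(\xi,\rho,\lambda)$. Moreover, for real-valued $f$ and $p\ge2$,
\[
\norm{f(X)}_p\le\Big(\frac{2\lambda\sqrt p}{b\rho}\Big)^d\norm{f(X)}_2.
\]
\end{enumerate}
\end{cor}

\begin{rem*}
The closest earlier result is \cite[Theorem 2.2]{AKPS19} by Adamczak, Kotowski, Polaczyk and Strzelecki, which refines \cite[Theorems 1.3 and 1.4]{GSS19}. For bounded fields and real polynomials of fixed degree, it gives upper bounds of the same form as for Gaussian chaoses with coefficients $\IE\nabla^kf(X)$. Since $\xi_i$ is dominated in the convex order by a Gaussian variable of bounded variance, these bounds follow from \eqref{eq:main} and the Gaussian case. The same authors suggested a reduction to polynomials in independent signs, and obtained such estimates for nonnegative definite quadratic forms. For the Ising model, part $(iii)$ gives this reduction for all polynomials and in both directions. One may take $b=1-\tanh(\norm J_{1\to1}+\norm h_\infty)$.

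In particular, by decoupling for independent signs \cite{Kw87},
\[
\norm{f(X)-\IE f(X)}_p\asymp\sum_{k=1}^d\norm[\big]{\skal{\IE\nabla^kf(X),\eps^1\otimes\dots\otimes\eps^k}}_p,
\]
where the $\eps^j$ are independent copies of $\eps$ and the constants depend on $d,\rho,\lambda,b$. For real $f$, Meller \cite[Corollary 1.3]{Me26} has given a two-sided deterministic formula for the right-hand side. A different kind of comparison between Ising models and the uniform measure, concerning noise sensitivity, appears in \cite{CGMV26}.
\end{rem*}

Dobrushin's condition can be replaced by one that is close to necessary. Define
\[
\kappa_{ij}(h)=\frac{\abs{\Cov(X_i,X_j)}}{\Var X_j}=\abs[\big]{q_{J,h}(X_i=1\mid X_j=1)-q_{J,h}(X_i=1\mid X_j=-1)}
\]
and $\chi(J)=\sup_{h\in\IR^n}\max_i\sum_j\kappa_{ij}(h)$.

\begin{thm}\label{thm:beyond}
Let $\norm J_{1\to1}\le L$, where $L\ge0$ is arbitrary.
\begin{enumerate}[$(i)$]
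\item The lower bound in \eqref{eq:main} holds for all $h$ and $f$, with $\rho=e^{-8L}/4$.
\item If $\chi(J)\le\chi$, then the upper bound in \eqref{eq:main} holds for all $h$ and $f$, with $\lambda$ depending only on $L$ and $\chi$.
\item Conversely, suppose that the upper bound holds with some $\lambda>0$ for all $h$ and $f$. Then for all $h$, $i$ and $k<n$, the $k$-th largest of the numbers $\kappa_{ij}(h)$, $j\ne i$, is at most $4e^{6L+1}\lambda/k$.
\end{enumerate}
\end{thm}

Thus an $\ell^1$ bound on the rows of $(\kappa_{ij})$ is sufficient, and a weak $\ell^1$ bound is necessary. We do not close this gap in general. For lattice ferromagnets there is no gap.

\begin{cor}\label{cor:lattice}
Let $\ell\ge2$ and consider the nearest-neighbour ferromagnet with inverse temperature $\beta$ on finite subsets of $\IZ^\ell$. Then \eqref{eq:main} holds with constants independent of the subset, of $h$ and of $f$ if and only if $\beta<\beta_c(\ell)$.
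\end{cor}

\subsection{General results}
Suppose first that the sets $S_i$ are finite. Let $\nu_i$ be a probability measure with full support on $S_i$, and let $Y$ have the law $\nu=\nu_1\otimes\dots\otimes\nu_n$. For a function $f$ on $S$ and $t\in\IR$, set
\[
U_tf(y)=\IE\int f\,d\bigotimes_{i=1}^n\big(\delta_{X_i}+t(\delta_{y_i}-\nu_i)\big),\qquad y\in S.
\]
The expansion of $U_tf(Y)$ in powers of $t$ is its Hoeffding decomposition. In particular,
\begin{equation}\label{eq:U}
U_t1=1,\qquad\IE U_tf(Y)=\IE f(X).
\end{equation}
If $S=\{-1,1\}^n$, then $U_tf(y)=F(t(y-\IE Y))$. Let $V_i$ be the space of functions $z_i\colon S_i\to\IC$ with $\int z_i\,d\nu_i=0$, equipped with the norm $\norm{z_i}=\int\abs{z_i}\,d\nu_i$.

\begin{thm}\label{thm:zf}
Let $r>0$ and assume that
\[
M(z)=\IE\prod_{i=1}^n\big(1+z_i(X_i)\big)\ne0\qquad\text{whenever }z_i\in V_i,\ \norm{z_i}<r\text{ for all }i.
\]
Then $f(X)\preceq U_\lambda f(Y)$ for every $\lambda\ge1+6/r$ and every function $f$ from $S$ to a real vector space.
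\end{thm}

A logarithmic Sobolev inequality cannot replace the hypothesis of Theorem \ref{thm:zf}; see the example in section \ref{sec:ising}. Under that assumption, and for general $S$ and $\mathcal I$, we prove the following sharp form of \cite[Theorem 1.5]{GSS19}. Write $E_k(u)=\sum_{j=0}^ku^j/j!$.

\begin{thm}\label{thm:lsi}
Let $\mu$ satisfy $\mathrm{LSI}(\sigma^2)$, and let $f\in L^\infty(\mu)$, $d\ge1$ and $p\ge2$. Put $w_k=\IE_\mu\abs{\fh^{(k)}f}_{\op}$ for $k<d$ and $w_d=\norm{\abs{\fh^{(d)}f}_{\op}}_p$. Then
\begin{equation}\label{eq:moments}
\norm{f-\IE_\mu f}_p^2\le\sum_{k=1}^d(2\sigma^2)^kE_k(p-2)\,w_k^2.
\end{equation}
If $w_k\le\sigma^{d-k}$ for $k<d$ and $\abs{\fh^{(d)}f}_{\op}\le1$ almost surely, then
\begin{equation}\label{eq:tail}
\mu(\abs{f-\IE_\mu f}\ge t)\le\exp\Big(-\frac{d^2t^{2/d}}{45\sigma^2}\Big)\qquad\text{whenever }t^{2/d}\ge45\sigma^2.
\end{equation}
For no $d$ can the constant $45$ in the exponent be replaced by a number smaller than $1$.
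\end{thm}

\begin{rem*}
Under stronger assumptions on $f$, \cite[Theorem 1.5]{GSS19} gives the bound $2\exp(-t^{2/d}/(12e\sigma^2))$. This exceeds $1/2$ in the range of $t$ omitted in \eqref{eq:tail}. Operator norms and first moments were introduced in \cite[Theorem 1.2]{GSS21}, where the exponent carries the factor $1/(15\sigma^2d^2)$. What is new in Theorem \ref{thm:lsi} is the dependence on the order: the usual factor $p^k$ in the moment bound becomes $E_k(p-2)$, which behaves like $p^k/k!$ for large $p$.
\end{rem*}

\subsection{Outline}
Theorems \ref{thm:zf} and \ref{thm:lsi} are proved in section \ref{sec:general}. Section \ref{sec:ising} contains the proofs for the Ising model, while sections \ref{sec:perm} and \ref{sec:slices} treat permutations and slices. The zero-free regions needed in section \ref{sec:ising} are established in section \ref{sec:zeros}, which does not rely on sections \ref{sec:general} and \ref{sec:applications}.

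\section{Comparison and moment inequalities for dependent arguments}\label{sec:general}
A linear operator $Q$ on functions on a finite set is \emph{Markov} if $Q1=1$ and $Q$ preserves nonnegativity. Such an operator acts on vector-valued functions as well, and $\Phi(Qg)\le Q(\Phi\circ g)$ for convex $\Phi$. We will prove Theorem \ref{thm:zf} by showing that $U_\lambda^{-1}$ is Markov.

Let $G$ be holomorphic near the origin of $V_1\times\dots\times V_n$, and let $D_u$ be the derivative in the direction $u\in V_i$. The \emph{multi-affine part} of $G$ is
\[
[G](w)=(1+D_{w_1})\cdots(1+D_{w_n})G(0).
\]
It is obtained from the Taylor series of $G$ by deleting all terms of degree at least two in some $z_i$. Hence $[GH]=[[G]H]$.

\begin{lemma}\label{lem:bohr}
Let $G$ be holomorphic and without zeros on $\Omega=\{z:\max_i\norm{z_i}<r\}$. Assume that for each $i$,
\begin{equation}\label{eq:logder}
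\abs{D_uG(z)}\le\abs{G(z)}\qquad\text{if }u\in V_i,\ \norm u\le r,\ z\in\Omega,\ z_i=0.
\end{equation}
Then $[G](w)\ne0$ whenever $\max_i\norm{w_i}\le r/3$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. For $z=(z_1,\ldots,z_{n-1})$ put
\[
a(z)=\frac{D_{w_n}G}{G}(z,0),\qquad\widetilde G(z)=G(z,0)(1+a(z)).
\]
Then $[G](w)=[\widetilde G](w_1,\ldots,w_{n-1})$. By \eqref{eq:logder} we have $\abs a\le1/3$, so $\widetilde G$ has no zeros. It remains to verify \eqref{eq:logder} for $\widetilde G$.

Let $i<n$, $z_i=0$ and $u\in V_i$ with $\norm u\le r$. The function $\varphi(s)=(D_uG/G)(z,3sw_n)$ is holomorphic and bounded by $1$ on the unit disc. The Schwarz--Pick lemma gives $\abs{\varphi'(0)}\le1-\abs{\varphi(0)}^2$. Since mixed derivatives of $\log G$ commute, $D_ua(z)=\varphi'(0)/3$. Therefore
\[
\abs[\Big]{\frac{D_u\widetilde G}{\widetilde G}(z)}=\abs[\Big]{\varphi(0)+\frac{\varphi'(0)}{3(1+a(z))}}\le\abs{\varphi(0)}+\frac{1-\abs{\varphi(0)}^2}2\le1.\qedhere
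\]
\end{proof}

\begin{rem*}
The last estimate is the one behind Bohr's theorem on power series \cite{Boh14}. Eliminating one variable at a time is a standard device in Lee--Yang theory; see \cite{BB09}.
\end{rem*}

\begin{proof}[Proof of Theorem \ref{thm:zf}]
Let $z,u$ be as in \eqref{eq:logder}. The affine function $s\mapsto M(z+su)=M(z)+sD_uM(z)$ has no zero in the unit disc, so $M$ satisfies \eqref{eq:logder}. Hence so does $1/M$. The polynomial $[1/M]$ is real at real arguments and equals $1$ at the origin. Lemma \ref{lem:bohr} and continuity now yield
\begin{equation}\label{eq:pos}
[1/M](w)>0\qquad\text{for real }w\text{ with }\max_i\norm{w_i}\le r/3.
\end{equation}

Write $\pi_z(x)=\prod_i(1+z_i(x_i))$. All multi-affine parts below are taken in the variable $z$. Since the $z_i$ are centered,
\[
U_\lambda\pi_z(y)=\IE\prod_i\big(1+z_i(X_i)+\lambda z_i(y_i)\big),
\]
and this is the multi-affine part of $M(z)\pi_{\lambda z}(y)$. Define $g_w(x)=[\pi_z(x)/M(z)](w)$. By the linearity of $U_\lambda$ and the rule $[GH]=[[G]H]$,
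\begin{equation}\label{eq:inverse}
U_\lambda g_w(y)=\Big[\frac{U_\lambda\pi_z(y)}{M(z)}\Big](w)=[\pi_{\lambda z}(y)](w)=\pi_{\lambda w}(y).
\end{equation}

Fix $v\in S$ and choose $w_i=\lambda^{-1}\big(\mathbf 1_{\{v_i\}}/\nu_i(v_i)-1\big)\in V_i$. Then \eqref{eq:inverse} reads $U_\lambda g_w=\mathbf 1_{\{v\}}/\nu(v)$. Thus $U_\lambda$ is onto, hence invertible, and $U_\lambda^{-1}\mathbf 1_{\{v\}}=\nu(v)g_w$. We have $\norm{w_i}\le2/\lambda$ and $1+w_i(x_i)\ge1-1/\lambda>0$. By the product rule,
\[
g_w(x)=\prod_i\big(1+w_i(x_i)+D_{w_i}\big)(1/M)(0)=\pi_w(x)\,[1/M](w'),\qquad w_i'=\frac{w_i}{1+w_i(x_i)}.
\]
Here $\norm{w_i'}\le2/(\lambda-1)\le r/3$, so $g_w(x)>0$ by \eqref{eq:pos}.

Together with \eqref{eq:U}, this shows that $Q=U_\lambda^{-1}$ is Markov and that $\IE Qg(X)=\IE g(Y)$ for every $g$. For convex $\Phi$ we conclude that
\[
\IE\Phi(f(X))=\IE\Phi(QU_\lambda f(X))\le\IE Q(\Phi\circ U_\lambda f)(X)=\IE\Phi(U_\lambda f(Y)).\qedhere
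\]
\end{proof}

The proof of Theorem \ref{thm:lsi} uses the differential inequality of Aida and Stroock \cite{AS94}, as in \cite{GSS19}, and the treatment of operator norms from \cite{GSS21}. The gain comes from integrating the inequalities for all orders as one system.

\begin{proof}[Proof of Theorem \ref{thm:lsi}]
For bounded $g$ let
\[
\Gamma(g)(x)^2=\sum_{I\in\mathcal I}\int\big(g(x)-g(\overline{x_I},y)\big)_+^2\,dm_{\overline{x_I}}(y).
\]
By symmetry, $\IE_\mu\Gamma(g)^2=\IE_\mu\abs{\fd g}^2$. Put $g_0=\abs{f-\IE_\mu f}$ and $g_k=\abs{\fh^{(k)}f}_{\op}$ for $k\ge1$. We claim that
\begin{equation}\label{eq:chain}
\Gamma(g_k)\le\sqrt2\,g_{k+1}\qquad\text{almost surely.}
\end{equation}
For $k=0$ this is the triangle inequality. For $k\ge1$ choose unit vectors $v^j$ with $g_k(x)=\skal{\fh^{(k)}f(x),v^1\otimes\dots\otimes v^k}$. As the tensor has nonnegative entries, the $v^j$ can be taken nonnegative. For almost all $x$ and $y$,
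\[
g_k(x)-g_k(\overline{x_I},y)\le\sqrt2\sum_{I_1,\ldots,I_k}\big(\fh^{(k+1)}f(x)\big)_{II_1\ldots I_k}v^1_{I_1}\cdots v^k_{I_k}.
\]
The right-hand side, viewed as a vector indexed by $I$, has Euclidean norm at most $\sqrt2g_{k+1}(x)$. This proves \eqref{eq:chain}.

Let $N_k(p)=\norm{g_k}_p^2$ and $s=2\sigma^2$. Apply $\mathrm{LSI}(\sigma^2)$ to $g_k^{p/2}$ and use $(a^{p/2}-b^{p/2})_+\le\frac p2a^{p/2-1}(a-b)_+$ for $a,b\ge0$. With \eqref{eq:chain} and H\"older's inequality we get
\[
\Ent_\mu(g_k^p)\le\sigma^2p^2\IE_\mu g_k^{p-2}g_{k+1}^2\le\sigma^2p^2\norm{g_k}_p^{p-2}N_{k+1}(p).
\]
Unless $g_k=0$, we have $N_k'(p)=2p^{-2}\norm{g_k}_p^{2-p}\Ent_\mu(g_k^p)$. Hence in all cases $N_k'\le sN_{k+1}$ on $[2,\infty)$. Integrating $d$ times and using that $N_d$ is nondecreasing, we obtain
\[
N_0(p)\le\sum_{j=0}^{d-1}\frac{(p-2)^j}{j!}s^jN_j(2)+\frac{(p-2)^d}{d!}s^dw_d^2.
\]
The Poincar\'e inequality gives $N_0(2)\le sN_1(2)$ and $N_j(2)\le w_j^2+sN_{j+1}(2)$ for $1\le j<d$. So $s^jN_j(2)\le\sum_{k=\max(j,1)}^ds^kw_k^2$, and \eqref{eq:moments} follows by exchanging the sums.

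For $p\ge\max(d,2)$ and $k\le d$ we have $E_k(p-2)\le(p/d)^dE_d(d)\le(ep/d)^d$. Also $\sum_{k=1}^d2^k\le3^d$. Under the assumptions of \eqref{eq:tail} it follows that $\norm{f-\IE_\mu f}_p^2\le(3e\sigma^2p/d)^d$. Take $p=dt^{2/d}/(3e^2\sigma^2)$, which is at least $2d$ because $6e^2<45$. Then $\norm{f-\IE_\mu f}_p\le te^{-d/2}$, and Markov's inequality bounds the probability in \eqref{eq:tail} by $e^{-pd/2}$. This proves \eqref{eq:tail}.

For the last assertion, let $\mu$ be uniform on $\{-1,1\}^n$ and let $\mathcal I$ consist of the singletons, so that $\sigma^2=1$ \cite{Gr75}. Put $\Sigma=\sum_ix_i$ and $f=(\Sigma/\sqrt{2n})_+^d/d!$. For $\abs I=k\le d$, the value $D_If(x)$ is an average of $(2n)^{-d/2}u_+^{d-k}/(d-k)!$ over points $u$ with $\abs{u-\Sigma}\le2k$, where $u_+^0=\mathbf 1_{\{u>0\}}$. In particular it is nonnegative. Hence $\fh^{(k)}f=2^{k/2}\nabla^kf$, and
\[
\abs{\fh^{(k)}f}\le\frac1{(d-k)!}\Big(\frac{\abs\Sigma+2k}{\sqrt{2n}}\Big)^{d-k}.
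\]
A standard Gaussian variable $\gamma$ satisfies $\IE(\gamma^2/2)^j<j!$ for $j\ge1$. So for large $n$ the assumptions of \eqref{eq:tail} hold, even with $L^2$ norms of $\abs{\fh^{(k)}f}$. As $n\to\infty$, $f$ converges in law and in all moments to $(\gamma/\sqrt2)_+^d/d!$. The logarithm of the tail of this variable is asymptotic to $-(d!\,t)^{2/d}$ as $t\to\infty$, and $(d!)^{2/d}\le d^2$.
\end{proof}

\section{Applications}\label{sec:applications}
\subsection{Ising model}\label{sec:ising}
Let $\norm J_{1\to1}\le L$ and $B=e^{2L}$. We take $\nu_i$ to be the law of $X_i$, so that $U_tf(Y)$ has the law of $F(t\xi)$. Put $\zeta_i^0=e^{2h_i}$ and
\[
Z(\zeta)=\sum_{x\in\{-1,1\}^n}e^{\skal{x,Jx}/2}\prod_{i:x_i=1}\zeta_i,\qquad\zeta\in\IC^n.
\]
For functions $\varphi_i\colon\{-1,1\}\to\IC$ with $\varphi_i(-1)\ne0$ we have
\begin{equation}\label{eq:tilt}
\IE\prod_i\varphi_i(X_i)=\frac{Z(\zeta)}{Z(\zeta^0)}\prod_i\varphi_i(-1),\qquad\zeta_i=\zeta_i^0\,\frac{\varphi_i(1)}{\varphi_i(-1)}.
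\end{equation}
Given all other spins, the odds of $X_i=1$ lie in $[\zeta_i^0/B,B\zeta_i^0]$. The same is then true given any set of other spins. In particular,
\begin{equation}\label{eq:odds}
\zeta_i^0/B\le\nu_i(1)/\nu_i(-1)\le B\zeta_i^0.
\end{equation}
Reversing the signs of some spins produces an Ising model with the same values of $\norm J_{1\to1}$ and $\chi(J)$, and does not affect the validity of \eqref{eq:main}.

\begin{proof}[Proof of Theorem \ref{thm:beyond}$(i)$]
Let $\rho=1/(4B^4)$. By \eqref{eq:U} and Jensen's inequality it suffices to show that $U_\rho$ is Markov, that is, $U_\rho f\ge0$ when $f$ is the indicator of a point. After reversing spins we may assume that $f(x)=\prod_i(1-x_i)/2$. Fix $y\in\{-1,1\}^n$ and let $u=\rho(y-\IE X)$, so that $\abs{u_i}\le1/2$. By \eqref{eq:tilt},
\[
U_\rho f(y)=\IE f(X+u)=\frac{Z(\zeta)}{Z(\zeta^0)}\prod_i\Big(1-\frac{u_i}2\Big),\qquad\zeta_i=-\frac{\zeta_i^0u_i}{2-u_i}.
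\]
Let $A=\{i:y_i=1\}$. For $i\notin A$ we have $\zeta_i\ge0$. For $i\in A$ we have $u_i=2\rho\nu_i(-1)$, and \eqref{eq:odds} gives $\abs{\zeta_i}\le2\rho B=1/(2B^3)$.

Fixing the spins outside $A$ writes $Z(\zeta)$ as a nonnegative combination of the polynomials $Z_{A,g}$ from \eqref{eq:ZAg}, with $g_k=\sum_{l\notin A}J_{kl}x_l$. By Proposition \ref{prop:zeros}$(i)$, these do not vanish on the real cube $\max_{i\in A}\abs{\zeta_i}\le1/(2B^3)$. They are positive at the origin, hence on the whole cube. So $Z(\zeta)\ge0$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main} and of Theorem \ref{thm:beyond}$(ii)$]
The lower bound in \eqref{eq:main} is the case $L=1$ of the preceding proof. For the upper bounds, reverse spins so that all $h_i\le0$. Then $\zeta_i^0\in(0,1]$, and $\nu_i(-1)\ge1/(2B)$ by \eqref{eq:odds}. By Proposition \ref{prop:zeros}, $Z(\zeta)\ne0$ whenever all $\zeta_i$ are within distance $\delta$ of $[0,1]$. Here $\delta=\alpha^{3/2}/(16e^3)$ in the setting of Theorem \ref{thm:dobrushin}, and $\delta=\delta(L,\chi)\le1$ in that of Theorem \ref{thm:beyond}$(ii)$.

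Let $r=\delta/(4B^2)$ and $z_i\in V_i$ with $\norm{z_i}<r$. Since $z_i$ is centered,
\[
\nu_i(1)\abs{z_i(1)}=\nu_i(-1)\abs{z_i(-1)}<r/2.
\]
Thus $\abs{z_i(-1)}\le Br\le1/2$, and $\zeta_i^0\abs{z_i(1)}\le B^2r$ by \eqref{eq:odds}. Taking $\varphi_i=1+z_i$ in \eqref{eq:tilt}, we find
\[
\abs{\zeta_i-\zeta_i^0}=\zeta_i^0\,\frac{\abs{z_i(1)-z_i(-1)}}{\abs{1+z_i(-1)}}\le4B^2r=\delta.
\]
So $M(z)\ne0$, and Theorem \ref{thm:zf} applies to every $\lambda\ge1+24B^2/\delta$. In the setting of Theorem \ref{thm:dobrushin} we may take $C=1+384e^7$.
\end{proof}

We will use Chebyshev's extremal inequality in the following form. If $P$ is a real polynomial of degree at most $d$, then
\begin{equation}\label{eq:cheb}
\abs{P(t)}\le(4t/s)^d\max_{[0,s]}\abs P\qquad\text{for }t\ge s>0.
\end{equation}
Letting $t\to\infty$ bounds the coefficient of $t^d$ by $(4/s)^d\max_{[0,s]}\abs P$.

\begin{proof}[Proof of Corollary \ref{cor:poly}]
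Suppose that each of the vectors $\eta,\eta'$ has independent coordinates and that $\eta_i\preceq\eta_i'$ for all $i$. Then $F(\eta)\preceq F(\eta')$, because $\Phi\circ F$ is convex in each variable. In particular, $t\mapsto\norm{F(t\xi)}_p$ is nondecreasing on $[0,\infty)$. Applying \eqref{eq:cheb} to linear functionals of the $L^p$-valued polynomial $t\mapsto F(t\xi)$ gives
\[
\norm{F(t\xi)}_p\le(4t/s)^d\norm{F(s\xi)}_p\qquad\text{for }t\ge s>0.
\]
Part $(i)$ follows from this and \eqref{eq:main}, used for $f-\IE f(X)$.

Next, $\xi_i$ is centered with values in $[-2,2]$, so $\xi_i\preceq2\eps_i$. Bonami's inequality \cite{Bon70} states that $\norm{\sum_Ia_I\eps^I}_p^2\le\sum_I(p-1)^{\abs I}a_I^2$ for $p\ge2$. Hence
\[
\norm{f(X)}_p^2\le\norm{F(2\lambda\eps)}_p^2\le\sum_I(4\lambda^2p)^{\abs I}\widehat f(I)^2,
\]
which gives $(ii)$ after centering. In $(iii)$, the interval between the two values of $\xi_i$ contains $[-b,b]$, so $b\eps_i\preceq\xi_i$. This proves the first assertions. It also gives $\norm{f(X)}_2^2\ge\sum_I(b\rho)^{2\abs I}\widehat f(I)^2$, and the last assertion follows by comparison with the previous display.
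\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lattice}]
If all $J_{ij}\ge0$, then $0\le\Cov_{J,h}(X_i,X_j)\le\IE_{J,0}X_iX_j$ for every $h$. The first bound is the FKG inequality and the second is due to Ding, Song and Sun \cite{DSS23}. The number $\kappa_{ij}(h)$ does not depend on $h_j$, and we can choose $h_j$ so that $\Var X_j=1$. Hence $\chi(J)=\max_i\sum_j\IE_{J,0}X_iX_j$.

By Griffiths' inequalities, this is at most the susceptibility $\chi_\beta$ of the free infinite-volume state. It is known that $\chi_\beta<\infty$ if and only if $\beta<\beta_c$ \cite{ABF87,Si80}. For $\beta<\beta_c$ we therefore apply Theorem \ref{thm:beyond}. Conversely, \eqref{eq:main} for $h=0$ and $f=\sum_ix_i$ gives $n^{-1}\Var\sum_iX_i\le\lambda^2$. Along growing boxes the left-hand side tends to $\chi_\beta$.
\end{proof}

To bound $\lambda$ from below we test \eqref{eq:main} on the Appell polynomials
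\[
W_I(x)=D_I\,\frac{e^{\skal{z,x}}}{\IE e^{\skal{z,X}}}\bigg|_{z=0},
\]
where the derivatives act on $z\in\IR^n$. The function $W_I$ is multi-affine, depends only on $(x_j)_{j\in I}$, and satisfies $\IE W_I(X+y)=y^I$. The upper bound in \eqref{eq:main} thus implies
\begin{equation}\label{eq:appell}
W_I(X)\preceq\lambda^{\abs I}\xi^I.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:beyond}$(iii)$]
Fix $h$, $i$ and a set $I\not\ni i$ of size $k$. Let $q^\pm$ be $q_{J,h}$ conditioned on $X_i=\pm1$. Changing $h_i$ alone produces the measures $q_\theta=\theta q^++(1-\theta)q^-$, $0<\theta<1$. Denote their Appell polynomials by $W_I^\theta$.

Choose $x^*\in\{-1,1\}^n$ with $h_jx_j^*\ge0$ for all $j$. The bounds on the conditional odds show that $q_\theta(X_j=x_j^*\text{ for all }j\in I)\ge(2B)^{-k}$. A spin with odds $o$ has variance $4o/(1+o)^2$, so \eqref{eq:odds} also gives $\Var_{q_\theta}X_j\le B^2\Var_{q_{J,h}}X_j$ for $j\in I$. Since $\IE\abs{\xi_j}=\Var X_j$, taking first absolute moments in \eqref{eq:appell} yields
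\[
\abs{W_I^\theta(x^*)}\le(2B^3\lambda)^k\prod_{j\in I}\Var_{q_{J,h}}X_j,\qquad0<\theta<1.
\]

Let $H^\pm$ be the Laplace transforms of $q^\pm$ and let $\Delta=H^+-H^-$. Near $z=0$,
\[
\frac1{H^-+\theta\Delta}=\sum_{l\ge0}\frac{(-\theta\Delta)^l}{(H^-)^{l+1}}.
\]
As $\Delta(0)=0$, it follows that $W_I^\theta(x^*)$ is a polynomial in $\theta$ of degree at most $k$. Its coefficient of $\theta^k$ is $(-1)^kk!\prod_{j\in I}D_{\{j\}}\Delta(0)$, and
\[
\abs{D_{\{j\}}\Delta(0)}=\abs{\IE_{q^+}X_j-\IE_{q^-}X_j}\ge2\abs{\Cov_{q_{J,h}}(X_i,X_j)}.
\]
Now \eqref{eq:cheb} gives $k!\prod_{j\in I}\kappa_{ij}(h)\le(4B^3\lambda)^k$. To finish, let $I$ index the $k$ largest values and use $k!\ge(k/e)^k$.
\end{proof}

\begin{proof}[Proof of the optimality in Theorem \ref{thm:dobrushin}]
Take $n=\lfloor\alpha^{-2}\rfloor$, $\beta=1-n^{-1/2}$, $h=0$ and $J_{ij}=\beta/n$ for $i\ne j$. Then $\norm J_{1\to1}\le1-\alpha$. Suppose that the upper bound in \eqref{eq:main} holds with some $\lambda>0$.

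Let $T$ have a density proportional to $e^{-nu^2/(2\beta)}\cosh^nu$. By the Hubbard--Stratonovich identity, $X$ can be realized so that, given $T$, the spins are independent with mean $\tanh T$. With $\varphi_n(s)=\IE e^{s\tanh T}$ we thus have $\IE X^I=\varphi_n^{(\abs I)}(0)$. In other words, $\IE e^{\skal{z,X}}$ and $\varphi_n(\sum_iz_i)$ have the same multi-affine part. So do their reciprocals, whence $W_I(0)=(1/\varphi_n)^{(\abs I)}(0)$.

By \eqref{eq:appell}, $\abs{W_I}\le\lambda^{\abs I}$ on $\{-1,1\}^n$, and so also at $0$. Therefore the Taylor polynomial $P$ of degree $n$ of $1/\varphi_n$ satisfies $\abs{P(s)}\le e^{\lambda\abs s}$ on $\IC$. The entire function $1-P\varphi_n$ vanishes to order at least $n+1$ at the origin and is bounded by $2e^{(1+\lambda)\abs s}$. It equals $1$ at any zero $s_0$ of $\varphi_n$. The Schwarz lemma on the disc of radius $e\abs{s_0}$ gives $e^{n+1}\le2e^{(1+\lambda)e\abs{s_0}}$, so that
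\begin{equation}\label{eq:zerobound}
1+\lambda\ge\frac n{e\abs{s_0}}.
\end{equation}

It remains to locate a zero. Let $\Lambda(u)=u^2/2-\log\cosh u\ge0$. The density of $n^{1/4}T$ is proportional to $\exp(-v^2/(2\beta)-n\Lambda(n^{-1/4}v))$. This function is at most $e^{-v^2/2}$ and converges to $e^{-v^2/2-v^4/12}$. By dominated convergence, $\varphi_n(n^{1/4}s)$ converges locally uniformly on $\IC$ to the Laplace transform $\varphi$ of the limiting law. The function $\varphi$ is even, nonconstant and entire of order at most $4/3$. By Hadamard's theorem it has a zero, since otherwise it would be the exponential of an affine function. By Hurwitz's theorem, $\varphi_n$ has a zero of modulus $O(n^{1/4})$. Now \eqref{eq:zerobound} gives $\lambda\ge c\alpha^{-3/2}$ for small $\alpha$, with an absolute constant $c>0$.
\end{proof}

\begin{exa*}
A logarithmic Sobolev inequality does not imply \eqref{eq:main}. Take the tree of depth $m$ with root $i$ in which every inner vertex has $100$ children. Let $J$ be $1/50$ times its adjacency matrix, let $\abs{h_i}\le1$, and let $h_j=0$ for $j\ne i$. The spectrum of $J$ lies in $[-2/5,2/5]$. Bauerschmidt and Bodineau \cite{BB19} proved a dimension-free logarithmic Sobolev inequality at zero field whenever the spectrum lies in an interval of fixed length less than $1$. Here the conditional probabilities are bounded below and the field is a bounded perturbation. So these models satisfy $\mathrm{LSI}(\sigma^2)$ for the family of singletons, with an absolute constant $\sigma^2$.

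Suppose that they all satisfy the upper bound in \eqref{eq:main} with the same $\lambda$. The proof of Theorem \ref{thm:beyond}$(iii)$ applies with $\theta$ restricted to an interval of length $\tanh1$, at the cost of a factor $1/\tanh1$ in the conclusion. Each of the $100^m$ leaves $j$ has $\kappa_{ij}(0)=\tanh^m(1/50)$. Hence $\lambda\ge c(100\tanh(1/50))^m$, which is impossible for large $m$.
\end{exa*}

\subsection{Random permutations}\label{sec:perm}
In the remaining two applications we encode a random subset $\mathcal R$ of a finite set by $X_i=2\cdot\mathbf 1_{\{i\in\mathcal R\}}-1$, and we let the $\nu_i$ be uniform. Then $V_i$ consists of the functions $x\mapsto z_ix$ with $z_i\in\IC$, the norm is $\abs{z_i}$, and
\begin{equation}\label{eq:gen}
M(z)=\prod_i(1-z_i)\cdot\IE\prod_{i\in\mathcal R}\zeta_i,\qquad\zeta_i=\frac{1+z_i}{1-z_i}.
\end{equation}

Let $\mathcal R\subset[n]^2$ be the graph of a uniform random permutation. The expectation in \eqref{eq:gen} is then $\operatorname{per}(\zeta_{ij})/n!$. By a theorem of Barvinok \cite[Section 3.6]{Ba16}, the permanent is nonzero if all $\abs{\zeta_{ij}-1}\le1/2$. This holds when all $\abs{z_{ij}}<1/5$. Theorem \ref{thm:zf} yields
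\[
f(X)\preceq F(31\eps)
\]
for every $f$ on $\{-1,1\}^{n\times n}$. This bound does not take advantage of the sparsity of $\mathcal R$.

\subsection{Slices of the hypercube}\label{sec:slices}
The set $\mathcal R$ is called \emph{strongly Rayleigh} if $\IE\prod_{i\in\mathcal R}\zeta_i\ne0$ whenever all $\operatorname{Im}\zeta_i>0$. Examples are uniform subsets of a given size and uniform spanning trees \cite{BBL09}. If $\abs{\mathcal R}$ is constant, this polynomial is homogeneous, so it has no zeros with all $\operatorname{Re}\zeta_i>0$ either. By \eqref{eq:gen}, Theorem \ref{thm:zf} applies with $r=1$. Hence
\[
f(X)\preceq F(7\eps)
\]
for every $f$ on the cube and every strongly Rayleigh set of constant size. In particular this holds for the uniform measure on any slice.

\section{Zero-free regions for the Ising partition function}\label{sec:zeros}
As before, $\norm J_{1\to1}\le L$ and $B=e^{2L}$. Call a pair $(A,g)$ with $A\subset[n]$ and $g\in\IR^A$ \emph{admissible} if $\abs{g_k}\le\sum_{l\notin A}\abs{J_{kl}}$ for all $k\in A$. Set
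\begin{equation}\label{eq:ZAg}
Z_{A,g}(\zeta)=\sum_{x\in\{-1,1\}^A}\exp\Big(\frac12\sum_{k,l\in A}J_{kl}x_kx_l+\sum_{k\in A}g_kx_k\Big)\prod_{k:x_k=1}\zeta_k.
\end{equation}
This equals $1$ for $A=\emptyset$, and $Z_{[n],0}=Z$. Let $\mathcal D(t,\delta)$ be the closed $\delta$-neighbourhood of $[0,t]$ in $\IC$.

\begin{proposition}\label{prop:zeros}
We have $Z_{A,g}\ne0$ on $\mathcal D(t,\delta)^A$ for all admissible pairs in each of the following cases:
\begin{enumerate}[$(i)$]
\item $t=0$ and $\delta=1/(2B^3)$;
\item $\norm J_{1\to1}\le1-\alpha$, $t=1$ and $\delta=\alpha^{3/2}/(16e^3)$;
\item $\chi(J)\le\chi$, $t=1$, and $\delta\in(0,1]$ is a suitable number depending only on $L$ and $\chi$.
\end{enumerate}
\end{proposition}

\begin{rem*}
Part $(i)$ is a classical low-activity estimate; see \cite{Ru69}. Part $(ii)$ follows the familiar method of finding an invariant complex region for a recursion of ratios, as in \cite{SS21}. We prove both because we need the constants.

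Part $(iii)$ goes in the direction opposite to \cite{CLV24}, where bounds on influences are derived from zero-freeness. Related implications are known for lattice systems under strong mixing conditions \cite{DS87}, and for bounded degree graphs under coupling independence \cite{SS26}. Here we use neither a degree bound nor a coupling. The last step of the proof was suggested by the field dynamics of \cite{CFYZ21}.
\end{rem*}

For $i\in A$ write $A'=A\setminus\{i\}$ and $J_i=(J_{ik})_{k\in A'}$, and restrict $g$ to $A'$ where needed. The pairs $(A',g+sJ_i)$ with $s\in[-1,1]$ are admissible. If $Z_{A',g-J_i}(\zeta)\ne0$, then
\begin{equation}\label{eq:ratio}
Z_{A,g}=e^{-g_i}Z_{A',g-J_i}\big(1+\zeta_iR_i^{A,g}\big),\qquad R_i^{A,g}=e^{2g_i}\frac{Z_{A',g+J_i}}{Z_{A',g-J_i}}.
\end{equation}
We call the functions $R_i^{A,g}$ the \emph{ratios}. Note that $R_i^{A,g}$ does not depend on $\zeta_i$. Let $\psi(w)=(w-1)/(w+1)$. If the partition functions of all admissible pairs on proper subsets of $A$ are nonzero at $\zeta$, then integrating the logarithmic derivative of $s\mapsto Z_{A',g+sJ_i}$ gives
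\begin{equation}\label{eq:rec}
R_i^{A,g}=\exp\Big(2g_i+\int_{-1}^1\sum_{j\in A'}J_{ij}\,\psi\big(\zeta_jR_j^{A',g+sJ_i}\big)\,ds\Big).
\end{equation}
Here $\abs{g_i}+\sum_{j\in A'}\abs{J_{ij}}\le\norm J_{1\to1}$. In particular, all ratios lie in $[1/B,B]$ when all $\zeta_k\ge0$.

\begin{proof}[Proof of Proposition \ref{prop:zeros}]
$(i)$: We show by induction on $\abs A$ that $Z_{A,g}\ne0$ and $\abs{R_i^{A,g}}\le B^3$. By the induction hypothesis, the arguments of $\psi$ in \eqref{eq:rec} have modulus at most $1/2$. So $\abs\psi\le3$ there, and $\abs{R_i^{A,g}}\le e^{6L}=B^3$. Then $\abs{\zeta_iR_i^{A,g}}\le1/2$, and $Z_{A,g}\ne0$ by \eqref{eq:ratio}.

$(ii)$: Put $\theta=\sqrt\alpha$ and $\mathcal K=\{e^v:\abs{\operatorname{Re}v}\le3,\ \abs{\operatorname{Im}v}\le\theta\}$. We show by induction on $\abs A$ that $Z_{A,g}\ne0$ and $R_i^{A,g}\in\mathcal K$.

Let $w=\zeta R$ with $\zeta\in\mathcal D(1,\delta)$ and $R\in\mathcal K$. Then $\abs{w-w_0}\le\theta^3/16$ for some $w_0=ue^{\mathrm i\omega}$ with $u\ge0$ and $\abs\omega\le\theta$. We have $\abs{1+w_0}\ge1$, $\abs{\psi(w_0)}\le1$ and
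\[
\abs{\operatorname{Im}\psi(w_0)}=\frac{2u\abs{\sin\omega}}{1+2u\cos\omega+u^2}\le\tan\frac\theta2\le\frac\theta2+\frac{\theta^3}8.
\]
Moreover $\abs{1+w}\ge1/2$, and so $\abs{\psi(w)-\psi(w_0)}\le4\abs{w-w_0}\le\theta^3/4$.

By the induction hypothesis these bounds apply in \eqref{eq:rec}. The real part of the exponent has modulus at most $2(1+1/4)\le3$. Its imaginary part has modulus at most $(1-\alpha)(\theta+3\theta^3/4)\le\theta$. Hence $R_i^{A,g}\in\mathcal K$. It follows that $\abs{1+\zeta_iR_i^{A,g}}\ge1/2$, and $Z_{A,g}\ne0$.

$(iii)$: Let $\mathsf P(t,\delta)$ be the statement that on $\mathcal D(t,\delta)^A$, for all admissible pairs, $Z_{A,g}$ has no zeros and all ratios have modulus at most $2B^3$. The proof of $(i)$ gives $\mathsf P(0,1/(2B^3))$. Put
\[
K=4B^3\chi+1,\qquad\tau=\frac1{4B^3K},\qquad\eta=\min\Big(\frac{\delta^2}{4B^3},\frac1{2BK}\Big).
\]
We will show that $\mathsf P(t,\delta)$ implies $\mathsf P(t+\tau,\eta/2)$ for $0\le t\le1$ and $0<\delta\le1$. Since $\tau$ does not depend on $\delta$, the claim follows after $\lceil1/\tau\rceil$ steps.

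For distinct $i,j\in A$ write
\begin{equation}\label{eq:four}
Z_{A,g}=(a+b\zeta_i)+\zeta_j(a'+b'\zeta_i),\qquad\text{so that}\qquad R_i^{A,g}=\frac{b+b'\zeta_j}{a+a'\zeta_j}.
\end{equation}
The coefficients do not depend on $\zeta_i$ and $\zeta_j$. Their quotients are again ratios:
\[
b/a=R_i^{A\setminus\{j\},g-J_j},\qquad b'/a'=R_i^{A\setminus\{j\},g+J_j},\qquad a'/a=R_j^{A\setminus\{i\},g-J_i}.
\]

\emph{Step 1: a gradient bound at real points.} Let $\zeta\in(0,1]^A$. Consider the Ising model on $A$ whose weights are the terms of \eqref{eq:ZAg}, with $\zeta_i$ replaced by $1$. It is a limit of marginals of measures $q_{J,h}$ in which $h_l\to\infty$ for $l\notin A$. Its influences therefore satisfy $\sum_j\kappa_{ij}\le\chi$. In the notation of \eqref{eq:four},
\[
\kappa_{ij}=\frac{\abs{ab'-a'b}}{(a+b)(a'+b')},\qquad
\abs[\Big]{\frac{\partial R_i^{A,g}}{\partial\zeta_j}}\le\frac{\abs{ab'-a'b}}{a^2}\le B(1+B)^2\kappa_{ij}.
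\]
By continuity, $\sum_j\abs{\partial R_i^{A,g}/\partial\zeta_j}\le K-1$ on $[0,1]^A$.

\emph{Step 2: confining the ratios.} Assume $\mathsf P(t,\delta)$ and put $\mathcal D=\mathcal D(t,\eta)$. A point of $\mathcal D^A$ has the form $\zeta=\zeta^*+\eta v$ with $\zeta^*\in[0,t]^A$ and $\norm v_\infty\le1$. The function $s\mapsto R_i^{A,g}(\zeta^*+sv)$ is holomorphic and bounded by $2B^3$ for $\abs s\le\delta$. As $\eta\le\delta/2$, Step 1 and Cauchy's estimates give
\[
\abs{R_i^{A,g}(\zeta)-R_i^{A,g}(\zeta^*)}\le(K-1)\eta+4B^3\eta^2/\delta^2\le K\eta.
\]
So on $\mathcal D^A$ all ratios lie in the closed $K\eta$-neighbourhood $\mathcal N$ of $[1/B,B]$. The set $\mathcal N$ is convex, and $1/(2B)\le\abs R\le2B^3$ for $R\in\mathcal N$.

\emph{Step 3: enlarging the domain.} Let $\mathcal D'=\mathcal D\cup\mathcal D(t+\tau,\eta/2)$. We first show that for all $z\in\mathcal D'\setminus\mathcal D$ and $R\in\mathcal N$ there are $z'\in\mathcal D$ and $\theta\in(0,1)$ with
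\begin{equation}\label{eq:retract}
1+z'R=(1-\theta)(1+zR).
\end{equation}
Choose $t'\in(t,t+\tau]$ with $\abs{z-t'}\le\eta/2$, and $R_0\in[1/B,B]$ with $\abs{R-R_0}\le K\eta$. Set
\[
\theta=\frac{t'-t}{t'+1/R_0}\le B\tau,\qquad z'=(1-\theta)z-\frac\theta R.
\]
Then \eqref{eq:retract} holds. Since $(1-\theta)t'-\theta/R_0=t$ and $\abs{1/R-1/R_0}\le2B^2K\eta$, we get
\[
\abs{z'-t}\le\eta/2+2B^3K\tau\eta=\eta.
\]
Thus $z'\in\mathcal D$.

We now prove that for all admissible pairs and all $\zeta\in(\mathcal D')^A$, we have $Z_{A,g}(\zeta)\ne0$ and all ratios lie in $\mathcal N$. We use induction on the number of coordinates of $\zeta$ outside $\mathcal D$, simultaneously for all pairs. If there are none, Step 2 applies.

Otherwise, fix $j$ with $\zeta_j\notin\mathcal D$. The induction hypothesis applies after deleting $j$ from $A$, and after replacing $\zeta_j$ by any point of $\mathcal D$. In particular $R=R_j^{A,g}(\zeta)$, which does not depend on $\zeta_j$, is well defined and lies in $\mathcal N$. Apply \eqref{eq:retract} to $z=\zeta_j$ and this $R$. By \eqref{eq:ratio}, replacing $\zeta_j$ by $z'$ multiplies $Z_{A,g}(\zeta)$ by $1-\theta$. The result is nonzero by induction, so $Z_{A,g}(\zeta)\ne0$.

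Finally, let $i\ne j$ and use the notation \eqref{eq:four}. By induction, $a\ne0$, and both $a'/a$ and $b'/a'$ lie in $\mathcal N$. Apply \eqref{eq:retract} to $z=\zeta_j$ and $R=a'/a$. With the resulting $z'$ and $\theta$,
\[
a+a'z'=(1-\theta)(a+a'\zeta_j),\qquad a'(\zeta_j-z')=\theta(a+a'\zeta_j).
\]
Here $a+a'z'\ne0$ by induction. Consequently,
\[
R_i^{A,g}(\zeta)=\frac{b+b'\zeta_j}{a+a'\zeta_j}=(1-\theta)\,\frac{b+b'z'}{a+a'z'}+\theta\,\frac{b'}{a'}.
\]
Both quotients on the right lie in $\mathcal N$ by induction. As $\mathcal N$ is convex, $R_i^{A,g}(\zeta)\in\mathcal N$. This completes the induction and proves $\mathsf P(t+\tau,\eta/2)$.
\end{proof}

\end{document}
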